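\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of the sharp metastable asymptotics for\\
birth--death processes with a strong Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

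\begin{abstract}
We consider density-dependent birth--death processes, with population scale $K$, whose deterministic limit is bistable. Hou, Yan and Zhou obtained an Eyring--Kramers formula for the principal eigenvalue of the killed generator and a uniform relative estimate for its eigenvector, by matching solutions of the eigenvalue recurrence. We give a short, self-contained proof that needs no matching. The inverse of the generator is an explicit operator of rank one and exponentially large norm, plus a remainder of norm $O(K)$. The triangle inequality then gives the eigenvalue, and a geometric series gives the eigenvector.

The relative error in the eigenvalue improves from $O((\ln K)^3/\sqrt K)$ to $O(1/\sqrt K)$, under weaker assumptions. We also recover their results on the quasi-stationary distribution, the metastable mixture and the two Gaussian approximations.
\end{abstract}

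\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A population that is certain to die out may still look stationary for a very long time. Let $T_0$ be its extinction time. A probability measure $\nu$ on the nonzero states is \emph{quasi-stationary} if $\PP_\nu(X_t\in\cdot\mid T_0>t)=\nu$ for all $t\ge0$. For the processes studied here, $\nu$ and $\EE_\nu[T_0]$ are determined by the principal eigenpair of the generator killed at $0$.

Under a strong Allee effect, small populations decline, while those above a threshold approach a positive equilibrium. Extinction from that equilibrium requires a rare passage through the threshold. Hou, Yan and Zhou \cite{HYZ} found the precise asymptotics of the principal eigenpair in this situation. Our purpose is to give a simpler proof of their theorem.

\subsection{Related work}

Quasi-stationary distributions of birth--death processes were classified by van Doorn \cite{vD}. Doering, Sargsyan and Sander \cite{DSS} derived asymptotics for mean extinction times from the exact summation formula. Assaf and Meerson \cite[Section V]{AM} computed the extinction rate in the bistable case, with its prefactor, by a formal WKB argument. Chazottes, Collet and M\'el\'eard \cite{CCM} proved sharp asymptotics for the eigenpair when the origin is repelling, and \cite{HYZ} adapts their matching method to the bistable case. The limit of the spectral gap is determined in \cite{Z}.

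For finite reversible chains, Bovier, Eckhoff, Gayrard and Klein \cite{BEGK} showed that small eigenvalues are close to inverse mean transition times, and that the eigenvectors are close to hitting probabilities. Their analysis uses Green functions of the chain killed at the metastable points, and we borrow this idea. The Green operator of a birth--death process is classical; it is the double summation operator in Chen's variational formulas \cite{Chen}. Our series for the eigenvector is an analytic form of the hitting-time representation of Jacka and Roberts \cite{JR}, which Diaconis and Miclo \cite{DM} used to bound the amplitude of the eigenvector.

\subsection{Model, assumptions, and notation}

The process $(X^K_t)_{t\ge0}$ on $\N=\{0,1,\dots\}$ is absorbed at $0$. At $n\in\N^*=\{1,2,\dots\}$ its birth and death rates are
\[
\lambda_n=n\tl(n/K),\qquad \mu_n=n\tm(n/K).
\]
Put $h=\ln(\tm/\tl)$. We assume the following.
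\begin{itemize}
\item[\textbf{(A1)}] The functions $\tl,\tm$ are positive and $C^2$ on $[0,\infty)$, and $\tm$ is nondecreasing.
\item[\textbf{(A2)}] There are $0<x_1<x_2$ such that $h>0$ on $[0,x_1)\cup(x_2,\infty)$ and $h<0$ on $(x_1,x_2)$. Moreover, $h'(x_1)<0<h'(x_2)$.
\item[\textbf{(A3)}] $h(x)\to\infty$ as $x\to\infty$, $\ \sup\tm'/\tm<\infty$, and $\int_{x_2}^\infty dx/(x\tm(x))<\infty$.
\end{itemize}
The hypotheses of \cite{HYZ} imply these. That paper also requires monotonicity of $\tl$, monotonicity of $h$ on $(0,x_1)$, and a global bound on $h''$.

Let $x_{1/2}>x_2$ be the largest solution of $\tl/\tm=1/2$, and set
\begin{gather*}
H(x)=\int_{x_2}^x h(y)\,dy,\qquad a=-H''(x_1),\qquad b=H''(x_2),\qquad \Lambda=x_2\tl(x_2),\\
k=\lfloor Kx_1\rfloor,\qquad N=\lfloor Kx_2\rfloor,\qquad M=\lfloor Kx_{1/2}\rfloor .
\end{gather*}
Then $H\in C^3$ and $a,b,H(x_1)>0$. Fix $K_0>1$ such that $1\le k<N<M$ for all $K\ge K_0$, and assume $K\ge K_0$. The resistances, the scale function and the reversible weights are
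\[
w_n=\prod_{i=1}^n\frac{\mu_i}{\lambda_i}\quad(w_0=1),\qquad
s_n=\sum_{j=0}^{n-1}w_j,\qquad
\pi_n=\frac1{\lambda_nw_n}=\frac1{\mu_nw_{n-1}} .
\]
Write $n\wedge m$ and $n\vee m$ for the minimum and maximum, and define
\[
\alpha_n=\frac{s_{n\wedge N}}{s_N},\qquad
\Phi_n=\frac{s_{n\wedge N}}{s_k}=\frac{\alpha_n}{\alpha_k}.
\]
By the gambler's ruin formula, $\alpha_n=\PP_n(T_N<T_0)$, where $T_j$ is the hitting time of $j$. In the notation of \cite{HYZ}, $k=n_1(K)$, $N=n_2(K)$ and $s_n/s_k=u_n^0$, so $\alpha$ and $\Phi$ are the same as there.

We work in the real space $\ell^2(\pi)$ over $\N^*$, with inner product $\langle u,v\rangle=\sum_n\pi_nu_nv_n$ and norm $\|\cdot\|$. For any sequence $u$, with the convention $u_0=0$, let
\[
(\cL u)_n=\lambda_n(u_{n+1}-u_n)+\mu_n(u_{n-1}-u_n),\qquad n\ge1 .
\]
The killed generator $L$ is the closure of $\cL$ on the space $\fD$ of finitely supported sequences. Lemma \ref{lem:inverse} shows that $L$ is self-adjoint, with discrete spectrum $0>-\rho_1\ge-\rho_2\ge\cdots$.

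The standard normal distribution function is $\mathcal N$, and total variation is half the $\ell^1$ distance. Positive constants $C,c$, and those implicit in $O(\cdot)$, do not depend on $K$, on the state or on time.

\subsection{Main results}

The main theorem is \cite[Theorem A]{HYZ}, with a smaller error term in \eqref{eq:rho}.

\begin{mainthm}\label{thm:A}
For all large $K$,
\begin{equation}\label{eq:rho}
\rho_1=\frac{x_2\tl(x_2)\sqrt{-H''(x_1)H''(x_2)}}{2\pi}\,e^{-KH(x_1)}\bigl(1+O(K^{-1/2})\bigr).
\end{equation}
The eigenvalue $-\rho_1$ is simple and has a positive eigenvector $\phi$. If $\phi_k=1$, then
\begin{equation}\label{eq:phi}
|\phi_n-\Phi_n|\le CK\rho_1\Phi_n\quad(n\ge1),
\qquad
\sup_{n\ge1}|\phi_n-\Phi_n|\le CK\rho_1 .
\end{equation}
\end{mainthm}

The other main results of \cite{HYZ} follow quickly. We keep their lettering.

\begin{mainthm}\label{thm:B}
For large $K$, the only quasi-stationary distribution is $\nu_n=\pi_n\phi_n/\langle\phi,\one\rangle$.
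\end{mainthm}

\begin{maincor}\label{cor:C}
For large $K$, $\ \EE_\nu[T_0]=\dfrac{2\pi}{\Lambda\sqrt{ab}}\,e^{KH(x_1)}\bigl(1+O(K^{-1/2})\bigr)$.
\end{maincor}

Let $P_t(n,A)=\PP_n(X_t^K\in A,\ T_0>t)$, and set
\[
d_n=\phi_n\frac{\langle\phi,\one\rangle}{\|\phi\|^2},\qquad
B_K=\Bigl(\frac{\sum_{j\ge1}\pi_j}{\min_{j\le M}\pi_j}\Bigr)^{1/2},\qquad
\frac1{c_0}=\sup_{K\ge K_0}\sum_{j\ge M}w_j\sum_{m>j}\pi_m .
\]

\begin{mainthm}\label{thm:D}
We have $c_0>0$. For large $K$, all $n\ge1$ and all $t\ge0$, we have $B_K\le e^{CK}$, $d_n=\alpha_n(1+O(K\rho_1))$, and
\begin{gather}
\bigl\|\PP_n(X_t^K\in\cdot)-\alpha_n\nu-(1-\alpha_n)\delta_0\bigr\|_\TV
\le C\bigl[K\rho_1e^{-\rho_1t}+1-e^{-\rho_1t}+e^{-c_0t/4}+B_Ke^{-\rho_2t/2}\bigr],\label{eq:mix}\\
\Bigl\|\frac{P_t(n,\cdot)}{P_t(n,\N^*)}-\nu\Bigr\|_\TV
\le\min\Bigl\{1,\frac C{d_n}\bigl[e^{-c_0t/8}+B_Ke^{-(\rho_2-\rho_1)t/2}\bigr]\Bigr\}.\label{eq:cond}
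\end{gather}
\end{mainthm}

\begin{maincor}\label{cor:E}
Uniformly in $n\ge1$, $\ \alpha_n=\mathcal N\bigl(\sqrt{a/K}\,(n-k)\bigr)+O(K^{-1/2})$.
\end{maincor}

\begin{mainthm}\label{thm:F}
Let $\gamma_n=e^{-b(n-N)^2/(2K)}$ and $Z=\sum_{n\ge1}\gamma_n$. Then $Z=\sqrt{2\pi K/b}+O(1)$, and $\|\nu-\gamma/Z\|_\TV=O(K^{-1/2})$.
\end{mainthm}

\subsection{Comparison with the previous proof}

The proof of Theorem \ref{thm:A} in \cite{HYZ} first realizes $L$ through the Kato--Rellich theorem. It then constructs two families of solutions of $\cL u=-\rho u$, one on each side of $N$, and bounds their first and second derivatives in $\rho$. It estimates three boundary quantities and locates a zero of a matching function. Finally, it checks that the glued sequence lies in the domain of $L$ and is the principal eigenvector.

All these steps are replaced here by one inequality for an explicit kernel, namely \eqref{eq:key}, and by the inversion formula of Lemma \ref{lem:inverse}. We still need bounds on the weights, of the same elementary kind as in \cite{HYZ}, and Laplace's method. The latter is carried out once, with no cutoff at distance $\sqrt K\ln K$, which is why the logarithms disappear. Apart from calculus, the proof of Theorem \ref{thm:A} uses only basic facts about compact self-adjoint operators.

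\subsection{Proof strategy and organization}

The operator $(-L)^{-1}$ has kernel $s_{n\wedge m}$ with respect to $\pi$. We split it as
\[
s_{n\wedge m}=s_N\alpha_n\alpha_m+g(n,m).
\]
Probabilistically, $g$ counts the time spent before hitting $\{0,N\}$, and the first term counts the time spent afterwards. The first term has rank one and is exponentially large. The second is $O(K)$, both on $\ell^2(\pi)$ and pointwise relative to $\alpha$. These two bounds control the eigenvalue and the eigenvector.

Section \ref{sec:prelim} establishes the splitting, and Section \ref{sec:A} proves Theorem \ref{thm:A}. Together with the Laplace estimate in the appendix, they form the whole proof of that theorem. Sections \ref{sec:qsd} and \ref{sec:gauss} derive the other results, and Section \ref{sec:ex} gives an example.

\section{Spectral and analytic preliminaries}\label{sec:prelim}

\subsection{The reversible weights}

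Let $\chi_m=\one_{\{m>k\}}$ be the indicator of the basin of $N$, and define
\[
r_m=|s_m-s_N\chi_m|,\qquad D=\sum_{m\ge1}\pi_mr_m,\qquad W=\sum_{m>k}\pi_m .
\]
Thus $r_m$ is the resistance from $m$ to the attractor of its own basin, which is $0$ or $N$. The definitions give
\begin{equation}\label{eq:r}
s_N|\alpha_m-\chi_m|\le r_m ,
\end{equation}
since equality holds for $m\le N$ and the left side vanishes for $m>N$.

\begin{lemma}\label{lem:D}
We have $D\le CK$ and $\sum_{m>M}\pi_m\le C/w_M$.
\end{lemma}

\begin{proof}
Since $x\tm(x)$ increases and $k/K\ge x_1/2$, assumption (A3) gives
\begin{equation}\label{eq:mu}
\sum_{m>k}\frac1{\mu_m}\le\int_{x_1/2}^\infty\frac{dx}{x\tm(x)}\le C .
\end{equation}
As $w_j/w_{j-1}=e^{h(j/K)}$, the sequence $w$ is nondecreasing on $[0,k]$, nonincreasing on $[k,N]$ and nondecreasing on $[N,\infty)$. Beyond $M$ it at least doubles at each step, so
\begin{equation}\label{eq:double}
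s_m-s_M\le2w_{m-1},\qquad m>M .
\end{equation}
The second claim follows from \eqref{eq:mu} and $\pi_m\le1/(\mu_mw_M)$ for $m>M$.

For every $m$, the quantity $r_m$ is a sum of terms $w_j$, each at most $w_{m-1}$ by the monotonicity just described. If $m\le k$, there are $m$ terms, so $\pi_mr_m\le m/\mu_m\le1/\tm(0)$. If $m>k$, at most $M$ terms have $j<M$, and the rest are covered by \eqref{eq:double}. Hence $\pi_mr_m\le(M+2)/\mu_m$. By \eqref{eq:mu}, $D\le k/\tm(0)+C(M+2)\le CK$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $\kappa=e^{-KH(0)-h(0)/2}$. Then, uniformly in $1\le n\le N$,
\begin{gather}
s_n=\kappa e^{KH(x_1)}\Bigl[\sqrt{2\pi K/a}\;\mathcal N\bigl(\sqrt{a/K}\,(n-k)\bigr)+O(1)\Bigr],\label{eq:s}\\
\sum_{m\ge1}\bigl|\kappa K\Lambda\,\pi_m\chi_m-\gamma_m\bigr|=O(1),\qquad
\sum_{m\ge1}\gamma_m=\sqrt{2\pi K/b}+O(1).\label{eq:pi}
\end{gather}
In particular, $\alpha_k\to1/2$ and
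\begin{equation}\label{eq:sW}
s_NW=\frac{2\pi}{\Lambda\sqrt{ab}}\,e^{KH(x_1)}\bigl(1+O(K^{-1/2})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Apply the trapezoidal rule to $\ln w_n=\sum_{i=1}^nh(i/K)$. The error is $O(K^{-2})$ per cell, so
\begin{equation}\label{eq:w}
w_n=\kappa\,e^{h(n/K)/2}\,e^{KH(n/K)}\bigl(1+O(1/K)\bigr),\qquad 0\le n\le M .
\end{equation}
On $[0,x_2]$ the function $H$ has its unique maximum at $x_1$. Lemma \ref{lem:laplace}, with $f=H-H(x_1)$ and $p=e^{h/2}$, gives \eqref{eq:s}.

On $[x_1,x_{1/2}]$ the function $H$ has its unique minimum $0$ at $x_2$. Apply Lemma \ref{lem:laplace} on $(x_1,x_{1/2}]$ to $\kappa K\pi_m=\kappa K/(\lambda_mw_m)$, with $f=-H$ and $p(x)=e^{-h(x)/2}/(x\tl(x))$. Here $p(x_2)=1/\Lambda$. This gives \eqref{eq:pi}, because the omitted tail is
\[
\kappa K\sum_{m>M}\pi_m\le CK\kappa/w_M\le CKe^{-KH(M/K)}=o(1).
\]
The last assertions follow from \eqref{eq:s} at $n=k$ and $n=N$, and from $\kappa K\Lambda W=\sqrt{2\pi K/b}+O(1)$.
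\end{proof}

\subsection{The Green operator}

By Lemma \ref{lem:D}, $\pi$ is summable, so $\alpha\in\ell^2(\pi)$. Put $g(n,m)=s_{n\wedge m}-s_N\alpha_n\alpha_m$ and
\[
(Gf)_n=\sum_{m\ge1}s_{n\wedge m}\pi_mf_m,\qquad (Rf)_n=\sum_{m\ge1}g(n,m)\pi_mf_m .
\]
Then
\begin{equation}\label{eq:split}
Gf=s_N\langle\alpha,f\rangle\,\alpha+Rf .
\end{equation}

\begin{lemma}\label{lem:R}
The kernel $g$ is nonnegative. The operators $R$ and $G$ are compact and self-adjoint on $\ell^2(\pi)$, and
\[
\|R\|\le D,\qquad (R\alpha)_n\le D\alpha_n\quad(n\ge1).
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:key}
0\le g(n,m)\,\alpha_m\le\alpha_n\,r_m\qquad(n,m\ge1).
\end{equation}
If $n,m\le N$, then $0\le g(n,m)=s_N\alpha_{n\wedge m}(1-\alpha_{n\vee m})\le s_N\alpha_n(1-\alpha_m)$. Moreover, $s_N\alpha_m(1-\alpha_m)\le r_m$ by \eqref{eq:r}. If $n,m\ge N$, then $\alpha_n=\alpha_m=1$ and $g(n,m)=s_{n\wedge m}-s_N\in[0,r_m]$. If $N$ lies between $n$ and $m$, then $g(n,m)=0$. This proves \eqref{eq:key}.

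Summing \eqref{eq:key} against $\pi_m$ gives $R\alpha\le D\alpha$. Multiplying \eqref{eq:key} by the same inequality with $n$ and $m$ exchanged gives $g(n,m)^2\le r_nr_m$. So the symmetric kernel $g$ has Hilbert--Schmidt norm at most $D$. The assertion about $G$ follows from \eqref{eq:split}.
\end{proof}

\begin{lemma}\label{lem:inverse}
The operator $G$ is nonnegative and injective, and $L=-G^{-1}$. Hence $L$ is self-adjoint with discrete negative spectrum, and $1/\rho_1=\|G\|$.
\end{lemma}

\begin{proof}
With $J_j=(u_{j+1}-u_j)/w_j$, we have
\[
\pi_m(\cL u)_m=J_m-J_{m-1},\qquad (Gf)_n=\sum_{j=0}^{n-1}w_j\sum_{m>j}\pi_mf_m .
\]
The second identity gives $\langle f,Gf\rangle=\sum_jw_j(\sum_{m>j}\pi_mf_m)^2$ for $f\in\fD$, so $G\ge0$. Substituting the first into the second and telescoping twice gives $G\cL u=-u$ for $u\in\fD$. Thus the self-adjoint operator $G$ has dense range, and is injective.

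Next, $\cL\fD$ is dense. Indeed, if $f\in\ell^2(\pi)$ is orthogonal to it, summation by parts gives $\cL f=0$. Then $J$ is constant for $f$, so $f=f_1s$. But $\pi_ns_n^2\ge w_{n-1}/\mu_n$. The ratio of consecutive terms on the right is $(\mu_n/\lambda_n)(\mu_n/\mu_{n+1})$, which tends to infinity with $n$ by (A3). So $s\notin\ell^2(\pi)$ and $f=0$.

The graph of $\cL$ on $\fD$ is $\{(-Gf,f):f\in\cL\fD\}$. Its closure is therefore the graph of $-G^{-1}$.
\end{proof}

\section{Principal eigenvalue and the associated eigenvector}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{The eigenvalue.} The rank-one term in \eqref{eq:split} has norm $s_N\|\alpha\|^2$. Since $\|G\|=1/\rho_1$ and $\|R\|\le D$, the triangle inequality gives
\begin{equation}\label{eq:tri}
\bigl|1/\rho_1-s_N\|\alpha\|^2\bigr|\le D .
\end{equation}
By \eqref{eq:r}, $s_N|\alpha_m^2-\chi_m|\le2r_m$. Summing against $\pi_m$, we get
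\begin{equation}\label{eq:3D}
|1/\rho_1-s_NW|\le3D\le CK .
\end{equation}
As $H(x_1)>0$, formula \eqref{eq:rho} follows from \eqref{eq:sW}.

\emph{The eigenvector.} Put $\varepsilon=\rho_1D$. Then $\varepsilon\le CK\rho_1\le1/2$ for large $K$. Let $\phi$ be any eigenvector for $-\rho_1$. By \eqref{eq:split}, the equation $\phi=\rho_1G\phi$ says that $(I-\rho_1R)\phi$ is a multiple of $\alpha$. Since $\|\rho_1R\|\le\varepsilon<1$, the vector $\phi$ is a multiple of
\[
\psi=\sum_{j\ge0}(\rho_1R)^j\alpha .
\]
In particular, the eigenvalue is simple. The series converges in $\ell^2(\pi)$, hence coordinatewise. Lemma \ref{lem:R} gives $0\le(\rho_1R)^j\alpha\le\varepsilon^j\alpha$ by induction, so
\begin{equation}\label{eq:psi}
\alpha_n\le\psi_n\le\frac{\alpha_n}{1-\varepsilon},\qquad n\ge1 .
\end{equation}
The normalized eigenvector $\phi=\psi/\psi_k$ is therefore positive, and
\[
1-\varepsilon\le\frac{\phi_n}{\Phi_n}\le\frac1{1-\varepsilon},\qquad n\ge1 .
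\]
This is the first estimate in \eqref{eq:phi}. The second follows because $\Phi_n\le1/\alpha_k$ and $\alpha_k\to1/2$.
\end{proof}

\begin{remark}\label{rem:gap}
{\normalfont On the orthogonal complement of $\alpha$ we have $G=R$. The min--max principle therefore gives $\rho_2\ge1/D\ge c/K$, which is the spectral separation bound of \cite{HYZ}.}
\end{remark}

\section{Quasi-stationary distribution and convergence}\label{sec:qsd}

We use the following standard facts. Since $\sum_nw_n=\infty$, the process is absorbed almost surely, and
\[
\EE_n[T_M]=\sum_{j=M}^{n-1}w_j\sum_{m>j}\pi_m,\qquad n\ge M;
\]
see \cite[Chapter 4]{KT}. Also, $P_t$ is a strongly continuous self-adjoint semigroup on $\ell^2(\pi)$ whose generator extends $\cL|_\fD$; see \cite{KL}. As $L$ is self-adjoint, $P_t=e^{tL}$. Throughout this section $K$ is large and $\nu_n=\pi_n\phi_n/\langle\phi,\one\rangle$.

\subsection{Estimates for the killed semigroup}

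We first check the three auxiliary assertions of Theorem \ref{thm:D}. By \eqref{eq:double} and \eqref{eq:mu},
\[
\sum_{j\ge M}w_j\sum_{m>j}\pi_m=\sum_{m>M}\pi_m(s_m-s_M)\le\sum_{m>M}\frac2{\mu_m}\le C,
\]
so $c_0>0$. We may thus assume $\rho_1\le c_0/4$. By \eqref{eq:w}, $|\ln\pi_n|\le CK$ for $n\le M$ and $|\ln w_M|\le CK$. Together with Lemma \ref{lem:D}, this gives $B_K\le e^{CK}$. Finally, \eqref{eq:r}, \eqref{eq:tri} and \eqref{eq:3D} show that $s_N\langle\alpha,\one\rangle$ and $s_N\|\alpha\|^2$ both equal $1/\rho_1+O(K)$. By \eqref{eq:psi},
\begin{equation}\label{eq:d}
d_n=\psi_n\frac{\langle\psi,\one\rangle}{\|\psi\|^2}=\alpha_n\bigl(1+O(K\rho_1)\bigr).
\end{equation}

The next proof shortens the hitting-time argument used for the same purpose in \cite{CCM,HYZ}.

\begin{proposition}\label{prop:P}
For all $n\ge1$, $t\ge0$ and $A\subseteq\N^*$,
\[
\bigl|P_t(n,A)-e^{-\rho_1t}d_n\nu(A)\bigr|\le\eta(t):=4B_Ke^{-(\rho_1+\rho_2)t/2}+Ce^{-3c_0t/8}.
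\]
\end{proposition}

\begin{proof}
The left side is $|P_tv(n)|$, where $v=\one_A-\nu(A)d$ is the projection of $\one_A$ orthogonal to $\phi$. We have $\|v\|^2\le\sum_j\pi_j$, and $\sup|v|\le C$ by \eqref{eq:d}. For $n\le M$, the spectral theorem gives
\[
|P_tv(n)|\le\pi_n^{-1/2}\|P_tv\|\le B_Ke^{-\rho_2t}\le\eta(t).
\]
For $n>M$, put $T=T_M$. We have $\sup_{m\ge M}\EE_m[T]\le1/c_0$. The Markov property and induction give $\EE_n[T^j]\le j!\,c_0^{-j}$, so $\EE_n[e^{3c_0T/4}]\le4$. By the strong Markov property at $T$ and the bound at $M$,
\[
|P_tv(n)|\le B_K\,\EE_n\bigl[e^{-\rho_2(t-T)};\,T\le t/2\bigr]+C\,\PP_n(T>t/2).
\]
When $T\le t/2$, we have $\rho_2(t-T)\ge(\rho_1+\rho_2)t/2-\rho_1T$. The exponential moment bound now gives the two terms of $\eta(t)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:D}}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}]
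Self-adjointness gives $\nu P_t=e^{-\rho_1t}\nu$. Hence $\nu$ is quasi-stationary and $\EE_\nu[T_0]=1/\rho_1$. Let $\nu'$ be any quasi-stationary distribution. Since $e^{\rho_1t}\eta(t)\to0$ as $t\to\infty$, Proposition \ref{prop:P} gives $e^{\rho_1t}\nu'P_t(A)\to\nu(A)\sum_n\nu'_nd_n$, and this sum is finite and positive. Therefore $\nu'(A)=\nu'P_t(A)/\nu'P_t(\N^*)\to\nu(A)$, so $\nu'=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By passing to complements, it suffices to test \eqref{eq:mix} on sets $A\subseteq\N^*$. Put $q=e^{-\rho_1t}d_n$. By Proposition \ref{prop:P} and \eqref{eq:d},
\[
|P_t(n,A)-\alpha_n\nu(A)|\le\eta(t)+|q-\alpha_n|\le\eta(t)+CK\rho_1e^{-\rho_1t}+1-e^{-\rho_1t},
\]
which gives \eqref{eq:mix}. Applying the proposition to both $A$ and $\N^*$,
\[
\Bigl|\frac{P_t(n,A)}{P_t(n,\N^*)}-\nu(A)\Bigr|
\le\frac{P_t(n,A)}{P_t(n,\N^*)}\,\frac{|q-P_t(n,\N^*)|}{q}+\frac{|P_t(n,A)-q\nu(A)|}{q}
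\le\frac{2\eta(t)}q .
\]
Since $\rho_1\le c_0/4$, this gives \eqref{eq:cond}.
\end{proof}

\section{Gaussian approximations}\label{sec:gauss}

\begin{proof}[Proof of Corollary \ref{cor:E}]
For $n\le N$, divide \eqref{eq:s} by its value at $N$. For $n\ge N$, we have $\alpha_n=1$ and $\mathcal N(\sqrt{a/K}\,(n-k))=1-O(e^{-cK})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
The estimate for $Z$ is in \eqref{eq:pi}. If $y,y'$ are nonzero, nonnegative summable sequences, their normalizations are within $\sum_m|y_m-y'_m|/\sum_my'_m$ in total variation. Apply this to consecutive members of the list
\[
\pi\psi,\qquad \pi\alpha,\qquad \pi\chi,\qquad \gamma/(\kappa K\Lambda).
\]
The first distance is $O(K\rho_1)$ by \eqref{eq:psi}. The second is at most $D/(s_NW)=O(K\rho_1)$ by \eqref{eq:r}. The third is $O(K^{-1/2})$ by \eqref{eq:pi}. The two ends of the list normalize to $\nu$ and $\gamma/Z$.
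\end{proof}

\section{Application to a logistic model with an Allee effect}\label{sec:ex}

The example in \cite{HYZ} has $\tl(x)=\theta(x_1+x_2)x+\sigma$ and $\tm(x)=\theta(x^2+x_1x_2)+\sigma$, with $\theta,\sigma>0$. Then $\tm-\tl=\theta(x-x_1)(x-x_2)$, and (A1)--(A3) are immediate. Since $|H''(x_i)|=\theta(x_2-x_1)/\tl(x_i)$, Theorem \ref{thm:A} gives
\[
\rho_1=\frac{\theta x_2(x_2-x_1)}{2\pi}\sqrt{\frac{\tl(x_2)}{\tl(x_1)}}\;e^{-KH(x_1)}\bigl(1+O(K^{-1/2})\bigr).
\]

\appendix
\section{An auxiliary estimate}

We use the classical Laplace method in the following $\ell^1$ form.

\begin{lemma}\label{lem:laplace}
Let $I$ be a bounded interval, $p\in C^1(\bar I)$ and $f\in C^3(\bar I)$. Suppose that $f$ vanishes at an interior point $z$, is negative elsewhere on $\bar I$, and satisfies $\beta:=-f''(z)>0$. Let
\[
y_j=p(j/K)\,e^{Kf(j/K)}\bigl(1+O(1/K)\bigr)\quad\text{for }j/K\in I,
\]
and $y_j=0$ for all other $j\in\mathbb Z$. Put $j_0=\lfloor Kz\rfloor$ and $\omega_j=e^{-\beta(j-j_0)^2/(2K)}$. Then, uniformly in $n\in\mathbb Z\cup\{\infty\}$,
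\[
\sum_{j\in\mathbb Z}|y_j-p(z)\omega_j|=O(1),\qquad
\sum_{j<n}\omega_j=\sqrt{2\pi K/\beta}\;\mathcal N\bigl(\sqrt{\beta/K}\,(n-j_0)\bigr)+O(1).
\]
\end{lemma}

\begin{proof}
The function $x\mapsto e^{-\beta x^2/(2K)}$ has total variation $2$. So its sum over a half-line, or over $\mathbb Z$, differs from the corresponding integral by at most $2$, which is the second claim. For the same reason, replacing $j_0$ by $Kz$ changes $\omega$ by at most $2$ in $\ell^1$. We may also drop the factor $1+O(1/K)$, which multiplies $O(K)$ bounded terms.

By Taylor's formula and compactness, $f(x)\le-c(x-z)^2$ on $\bar I$ for some $0<c\le\beta/2$. Put $t=(j-Kz)/\sqrt K$. For $j/K\in I$,
\[
|Kf(j/K)+\beta t^2/2|\le CK^{-1/2}|t|^3,\qquad |p(j/K)-p(z)|\le CK^{-1/2}|t| .
\]
The inequality $|e^u-e^v|\le|u-v|e^{u\vee v}$ then gives
\[
\bigl|y_j-p(z)e^{-\beta t^2/2}\bigr|\le CK^{-1/2}(|t|+|t|^3)e^{-ct^2}.
\]
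This also holds for $j/K\notin I$, where $y_j=0$ and $K^{-1/2}|t|$ is bounded away from zero. The right side is at most $CK^{-1/2}e^{-ct^2/2}$, and $t$ runs over a grid of mesh $K^{-1/2}$. The sum over $j$ is therefore $O(1)$.
\end{proof}

\end{document}
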